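\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\calU}{\mathcal{U}}
\DeclareMathOperator*{\Av}{\mathbb{E}}
\DeclareMathOperator{\Comm}{Comm}
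\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\hl}{h}

\title{Covering degrees of higher graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that homotopy equivalent finite covers of a graph manifold of any dimension have the same degree, provided that its fundamental group has no non-trivial normal abelian subgroup. In dimension three this is the solution, due to Wang--Wu and Wang--Yu, of a problem of Thurston. We deduce the result from a formula for the ratio of the indices of two isomorphic finite index subgroups, valid for a class of graphs of groups with nilpotent fibers and arbitrary monodromy.
\end{abstract}

\section{Introduction}

A compact manifold has \emph{determined covering degrees} if any two of its connected finite covers with isomorphic fundamental groups have the same degree. Equivalently, its fundamental group is \emph{finite index rigid}: isomorphic subgroups of finite index have equal indices. Tori, and all products with a circle, fail to have this property. A closed aspherical manifold has it if its Euler characteristic, one of its $\ell^2$-Betti numbers, or its simplicial volume is non-zero. Among groups, it is known for non-elementary hyperbolic groups \cite{Laz} and for many relatively hyperbolic groups \cite{LRS}.

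Thurston asked whether homeomorphic finite covers of a 3-manifold have the same degree, apart from the evident exceptions \cite[Problem 3.16]{Kirby}. The essential case is that of graph manifolds, where the invariants above vanish. It was settled by Wang--Wu \cite{WW} and Wang--Yu \cite{WY}. We solve the corresponding problem for graph manifolds of every dimension.

By a \emph{graph manifold} we mean a compact connected manifold of dimension at least 3, cut into pieces along a non-empty finite family of disjoint closed hypersurfaces in its interior, as follows. Each piece is a Seifert fibration over a non-compact, finite volume, negatively curved locally symmetric orbifold whose cusps have been truncated. Its generic fiber is an infranilmanifold, possibly a point. Whenever the bases on both sides of a hypersurface are 2-dimensional, we require that the two fiber subgroups are not commensurable. Nothing is assumed about the monodromy of the pieces, and nothing further about the gluing maps. This includes the graph manifolds of Frigerio--Lafont--Sisto \cite{FLS}, whose pieces are products of tori and real hyperbolic manifolds. Pieces with infranilmanifold fibers were considered by Connell--Su\'arez-Serrato \cite{CS}.

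\begin{theoremA}\label{thm: manifolds}
A graph manifold whose fundamental group has no non-trivial normal abelian subgroup has determined covering degrees.
\end{theoremA}

For a closed graph manifold in which some fiber is a point, the conclusion follows from positivity of the simplicial volume (cf.\ \cite{CS}). If all fibers have positive dimension, then the invariants listed above vanish and the fundamental group is not hyperbolic relative to proper subgroups. In this case, Frigerio--Lafont--Sisto \cite{FLS} proved the co-Hopf property for their manifolds under the assumption that two adjacent fibers are transverse. We know of no earlier result on Thurston's problem itself for these manifolds beyond dimension three.

In non-positive curvature the theorem gives a complete answer.

\begin{corollary}
A closed graph manifold with a Riemannian metric of non-positive curvature has determined covering degrees if and only if its universal cover has no Euclidean factor.
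\end{corollary}

\begin{proof}
By Eberlein \cite{Eb1,Eb2}, the dimension $k$ of the Euclidean factor is the rank of the maximal normal abelian subgroup of the fundamental group, and some finite cover is diffeomorphic to a product with the $k$-torus. If $k>0$ this cover covers itself non-trivially. If $k=0$ apply Theorem \ref{thm: manifolds}.
\end{proof}

The proofs in \cite{WW,WY} study covering invariants built from the intersection numbers of adjacent fibers. We do not construct an invariant. Instead, we use that the ratio
$$\rho(\phi)=\frac{[G:H']}{[G:H]},$$
attached to an isomorphism $\phi:H\to H'$ of finite index subgroups of $G$, is a homomorphism from the abstract commensurator of $G$ to $\bbQ_{>0}$. To prove that it is trivial on a subgroup, it is enough to bound it there.

To see where a bound comes from, consider a 3-dimensional graph manifold. The map $\phi$ stretches the fiber of each piece by some factor. Up to a bounded error, $\rho(\phi)$ is the average of these factors. A fiber of one piece projects to a multiple of a boundary curve in the base of the next piece. The total degree of the boundary in a cover of a surface is proportional to the Euler characteristic of the cover. So boundary curves, and hence fibers, are stretched by a bounded amount on average.

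Our main result concerns a class of groups acting on trees, which we call \emph{graph-like} (Definition \ref{def: graph-like}). Each vertex group has a normal virtually nilpotent subgroup, its \emph{fiber}, and the quotient is either a non-uniform rank one lattice or a non-elementary hyperbolic group. The \emph{radical} of a graph-like group is the intersection of the fibers over all vertices of the tree. It is a finitely generated, virtually nilpotent, normal subgroup.

\begin{theoremA}\label{thm: formula}
Let $G$ be a graph-like group with radical $R$, and let $\phi:H\to H'$ be an isomorphism between finite index subgroups of $G$. Then $\phi(H\cap R)=H'\cap R$, and
$$\frac{[G:H']}{[G:H]}=\frac{[R:H'\cap R]}{[R:H\cap R]}.$$
\end{theoremA}

In higher dimensions a fiber need not inject into the base of any neighboring piece. We therefore follow it along a walk in the tree, losing part of it at each step. In \S\ref{sec: tree} we show that the commensurator acts on the tree. In \S\ref{sec: moduli} we bound $\rho(\phi)$ by the average stretch of the fibers, and show that the cusps of each base are stretched by a bounded amount on average. To combine the averages at different vertices, the walk has to turn at random at each of them. When the monodromy is infinite, random turns move the surviving part of the fiber through infinitely many positions, and the resulting intersection numbers are unbounded. However, only finitely many primes are relevant to the powers of a given $\phi$. In \S\ref{sec: edge} we estimate one step of the walk at these primes, and in \S\ref{sec: walks} we show that the estimates are uniform if the turns are taken in suitable congruence subgroups. The proof is completed in \S\ref{sec: proof}.

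\begin{proof}[Theorem \ref{thm: formula} implies Theorem \ref{thm: manifolds}]
The fundamental group of a graph manifold is torsion-free, and it is graph-like for its action on the tree dual to the lifted hypersurfaces. If its radical were non-trivial, then the center of the Fitting subgroup of the radical would be a non-trivial normal abelian subgroup. So the radical is trivial, and Theorem \ref{thm: formula} gives $[G:H]=[G:H']$.
\end{proof}

\section{Notation and conventions}\label{sec: notation}

\paragraph{Constants.} The notation $x\ll y$ means that $x\le Cy$, where $C$ may depend on the group and on auxiliary choices that have been fixed, but never on the commensuration under consideration. We write $x\asymp y$ if $x\ll y\ll x$.

\paragraph{Commensurations.} A \emph{commensuration} $\psi:A\dashrightarrow A'$ is an isomorphism $A_0\to A_0'$ between finite index subgroups, considered up to restriction to smaller finite index subgroups. Its \emph{modulus} is $\rho(\psi)=[A':A_0']/[A:A_0]$. The modulus is unchanged by restriction and multiplicative under composition. The commensurations $A\dashrightarrow A$ form a group $\Comm(A)$. An element of $A$ is regarded as a commensuration by conjugation.

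\paragraph{Averages.} If a function $f$ on $A$ is constant on the cosets $A_0a$ of a finite index subgroup, then $\Av_{a\in A}f(a)$ is its mean over $A_0\backslash A$. If $f\ge0$ and $J\le A$ has finite index, then
\begin{equation}\label{eq: restrict average}
\Av_{a\in J}f(a)\le[A:J]\Av_{a\in A}f(a).
\end{equation}

\paragraph{Nilpotent groups.} We write $\hl(A)$ for the Hirsch length of a virtually polycyclic group. For a finitely generated virtually nilpotent group $A$, let $\fl(A)$ be the rational Mal'cev Lie algebra of a torsion-free nilpotent subgroup $N$ of finite index. We use the following standard facts (see \cite{Segal}).
\begin{enumerate}[label=(N\arabic*)]
\item $\fl(A)$ has dimension $\hl(A)$. It is functorial for homomorphisms defined on finite index subgroups, and it respects kernels and intersections of subgroups.
\item\label{N: volume} Give $\fl(A)\otimes\bbR$ the volume for which $A$ has covolume one, that is, for which $N$ has covolume $[A:N]$ in its real Mal'cev completion. The modulus of a commensuration is then the factor by which the induced linear map multiplies volume.
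\item\label{N: lattice} The $\bbZ$-span of $\log N$ is a lattice in $\fl(A)$.
\item\label{N: isolator} For $K\le N$, the elements of $N$ with a positive power in $K$ form a subgroup, in which $K$ has finite index.
\end{enumerate}

\paragraph{Rank one lattices.} Negatively curved symmetric spaces $Y$ are scaled to have maximal sectional curvature $-1$. We use the following.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L: Mostow} (Mostow--Prasad rigidity \cite{Mostow,Prasad}.) If $\dim Y,\dim Y'\ge3$, then every commensuration between lattices in $\Isom(Y)$ and $\Isom(Y')$ is conjugation by an isometry $Y\to Y'$.
\item\label{L: dilation} Let $\fn$ be the Lie algebra of the horospherical group at a point $\xi\in\partial Y$. It is nilpotent of class at most two. There are Euclidean norms on $\fn/[\fn,\fn]$ and $[\fn,\fn]$ such that each isometry fixing $\xi$ multiplies them by $\lambda$ and $\lambda^2$ respectively, for some $\lambda>0$. Every $\lambda>0$ occurs.
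\item\label{L: cusp} A maximal parabolic subgroup of a lattice in $\Isom(Y)$ is almost crystallographic. It contains a lattice of the horospherical group with finite index, and it has no non-trivial finite normal subgroup (see \cite{Dekimpe}).
\end{enumerate}

\paragraph{Trees.} Edges are oriented, and $e$ goes from $e_-$ to $e_+$. The stabilizer $G_e$ fixes both endpoints. A \emph{walk} is an edge path, and it is allowed to backtrack.

\section{Graph-like groups}\label{sec: tree}

\begin{definition}\label{def: graph-like}
Let $G$ act on a tree $T$ which is not a point, with finitely many orbits of edges. Suppose that each vertex stabilizer $G_v$ is given a finitely generated virtually nilpotent subgroup $F_v$, which fixes all the edges at $v$, and that $gF_vg^{-1}=F_{gv}$ for $g\in G$. Put
$$B_v=G_v/F_v,\qquad P_e=G_e/F_{e_+}\le B_{e_+}.$$
We call $G$ \emph{graph-like} if the following hold.
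\begin{enumerate}[label=(G\arabic*)]
\item Each vertex $v$ is of one of two kinds.

\emph{Flexible:} $B_v$ is a non-elementary hyperbolic group, and for $e_+=v$ the group $P_e$ is a maximal virtually cyclic subgroup isomorphic to $\bbZ$ or $D_\infty$.

\emph{Rigid:} $B_v$ is a non-uniform lattice in $\Isom(Y_v)$, where $Y_v$ is a negatively curved symmetric space of dimension at least 3, and for $e_+=v$ the group $P_e$ is a maximal parabolic subgroup.
\item\label{G: distinct} Distinct edges ending at $v$ give distinct subgroups of $B_v$.
\item\label{G: reduced} If $v,w$ are adjacent flexible vertices, then $F_v$ and $F_w$ are not commensurable as subgroups of $G$.
\end{enumerate}
The \emph{radical} of $G$ is $R=\bigcap_vF_v$.
\end{definition}

For a graph manifold, the flexible vertices are the pieces with 2-dimensional base. From now on $G$ is a fixed graph-like group. We record some immediate properties.

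Edge stabilizers are virtually polycyclic. Their Hirsch length is the same for all edges at a given vertex, and so it is a constant $r$. We have $\hl(F_v)=r-1$ if $v$ is flexible, and $\hl(F_v)\le r-2$ if $v$ is rigid. Distinct maximal virtually cyclic (respectively parabolic) subgroups have finite intersection. So by \ref{G: distinct},
\begin{equation}\label{eq: two edges}
[G_e\cap G_{e'}:F_v]<\infty\quad\text{for distinct edges $e,e'$ ending at $v$.}
\end{equation}
No $P_e$ has a non-trivial finite normal subgroup. The group $B_v$ acts faithfully on its boundary at infinity (on $\partial Y_v$ in the rigid case), because the kernel is finite and lies in $P_e$. Hence finite index subgroups of $B_v$ have no non-trivial amenable normal subgroups. Therefore, if $H\le G$ has finite index, then $H\cap F_v$ is the largest amenable normal subgroup of $H_v$.

We now show that the tree is canonical. For the manifolds of \cite{FLS}, the preservation of pieces by isomorphisms is proved there.

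\begin{lemma}\label{lem: elliptic}
A subgroup of $G$ which fixes a line of $T$ pointwise has Hirsch length at most $r-2$. A virtually polycyclic subgroup of Hirsch length $r$ fixes a point of $T$.
\end{lemma}

\begin{proof}
By \eqref{eq: two edges}, a subgroup fixing a line is virtually contained in $F_v$ for every vertex $v$ of the line. If its Hirsch length were at least $r-1$, all these vertices would be flexible with commensurable fibers, contrary to \ref{G: reduced}.

A virtually polycyclic group with no fixed point in a tree preserves a line \cite{DS}. The kernel of its action on the line has Hirsch length smaller by one, so the second assertion follows from the first.
\end{proof}

\begin{lemma}\label{lem: no splitting}
Let $\Gamma\le\Isom(Y)$ be a non-uniform rank one lattice, where $\dim Y\ge3$. Suppose that $\Gamma$ acts on a tree $T'$ with virtually polycyclic edge stabilizers, and that every maximal parabolic subgroup fixes a point. Then $\Gamma$ fixes a point.
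\end{lemma}

\begin{proof}
Suppose not. As $\Gamma$ is finitely generated, some element acts hyperbolically on $T'$. After passing to a finite index subgroup, we may assume that $\Gamma$ is torsion-free and has no inversions. Fix a hyperbolic element $a\in\Gamma$ for the action on $T'$. It is not parabolic, so it is loxodromic on $Y$. Let $m$ be the midpoint of an edge on its axis in $T'$, and let $E$ be the stabilizer of $m$.

Choose an invariant family of disjoint horoballs, one at each parabolic point. Since parabolic subgroups fix vertices and $T'$ is contractible, there is a continuous equivariant map $f:Y\to T'$ sending each horoball to a vertex. The set $Z=f^{-1}(m)$ lies in the complement of the horoballs, on which $\Gamma$ acts cocompactly. The image of a compact set contains only finitely many midpoints, so $E$ acts cocompactly on $Z$. Thus $Z$ accumulates in $\partial Y$ only on the limit set $\partial E$ of $E$, which has at most two points.

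Every point of $\partial Y-\partial E$ has a neighborhood whose intersection with $Y$ is connected and misses $Z$. Such a neighborhood is mapped into one of the two components of $T'-\{m\}$. This component is a locally constant function on $\partial Y-\partial E$. It is constant, because $\partial Y$ is a sphere of dimension at least two.

The fixed points $a^\pm\in\partial Y$ do not belong to $\partial E$, since otherwise discreteness would put a non-trivial power of $a$ in $E$. But for $y\in Y$ and large $n$, the points $f(a^ny)$ and $f(a^{-n}y)$ lie on opposite sides of $m$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop: canonical}
The action of $G$ on $T$ extends to an action of $\Comm(G)$. A commensuration $\phi:H\to H'$ satisfies
$$\phi(hv)=\phi(h)\,\phi v,\qquad \phi(H_v)=H'_{\phi v},\qquad\phi(H\cap F_v)=H'\cap F_{\phi v}$$
for all $h\in H$ and all vertices $v$.
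\end{proposition}

\begin{proof}
We first show that $A=\phi(H_v)$ fixes a point. Otherwise $A$, being finitely generated, has a minimal invariant subtree $T_A$, which is a union of lines. The normal subgroup $K=\phi(H\cap F_v)$ of $A$ lies in $\phi(H_e)$ for an edge $e$ at $v$, so it has a fixed point by Lemma \ref{lem: elliptic}. Its fixed set is $A$-invariant, and therefore contains $T_A$. By the same lemma $\hl(K)\le r-2$, so $v$ is rigid.

The lattice $H_v/(H\cap F_v)$ now acts on $T_A$ through $\phi$. Its maximal parabolic subgroups fix points, as their preimages have Hirsch length $r$. This contradicts Lemma \ref{lem: no splitting}.

Since $A$ is not virtually polycyclic, its fixed set is a single vertex, which we call $\phi v$. The same is true of finite index subgroups of $A$. Hence $\phi v$ depends only on the commensuration, and this defines an action of $\Comm(G)$ on the vertices extending that of $G$. The first identity follows from uniqueness of the fixed vertex, and the second by applying the above to $\phi^{-1}$. The third follows from the description of $H\cap F_v$ as the largest amenable normal subgroup of $H_v$.

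Finally, by \eqref{eq: two edges}, distinct vertices $v,w$ are adjacent exactly when $\hl(H_v\cap H_w)=r$. So $\phi$ preserves adjacency.
\end{proof}

\begin{lemma}\label{lem: radical}
There is a finite set $\Sigma$ of vertices such that $R$ has finite index in $\bigcap_{v\in\Sigma}F_v$.
\end{lemma}

\begin{proof}
Choose a non-empty finite $\Sigma$ for which $K=\bigcap_{v\in\Sigma}F_v$ has the least Hirsch length. Then $K$ is virtually contained in every $F_v$, and is commensurable with all its conjugates.

Each $F_v$ has a largest normal subgroup $K_v$ commensurable with $K$. Indeed, let $N\lhd F_v$ be torsion-free nilpotent of finite index, and let $I$ consist of the elements of $N$ with a positive power in $K$. By \ref{N: isolator}, $I$ is a subgroup commensurable with $K$. It is normal in $F_v$, since it depends only on $N$ and on the commensurability class of $K$. Then $K_v$ is the preimage of the largest finite normal subgroup of $F_v/I$.

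By this characterization $K_v$ is normal in $G_v$. If $e$ goes from $v$ to $w$, then $K_v$ is normal in $G_e$, and its image in $P_e=G_e/F_w$ is finite. So the image is trivial. Thus $K_v$ is a normal subgroup of $F_w$, and $K_v\le K_w$. By symmetry all the groups $K_v$ coincide. It follows that $K_v\le R\le K$, which proves the lemma.
\end{proof}

\section{Local moduli}\label{sec: moduli}

By Proposition \ref{prop: canonical}, every $\phi\in\Comm(G)$ induces commensurations of the fibers, of the bases and of the groups $P_e$. Denote their moduli by
\begin{align*}
\delta_\phi(v)&=\rho(F_v\dashrightarrow F_{\phi v}),\\
\kappa_\phi(v)&=\rho(B_v\dashrightarrow B_{\phi v}),\\
b_\phi(e)&=\rho(P_e\dashrightarrow P_{\phi e}).
\end{align*}
Each of these is a cocycle, for instance $b_{\psi\phi}(e)=b_\psi(\phi e)\,b_\phi(e)$, and each is equal to 1 for elements of $G$. In particular
\begin{equation}\label{eq: translate}
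b_\phi(ge)=b_{\phi g}(e)\qquad(g\in G).
\end{equation}
If $\phi$ is defined on $H$, then $\phi h=\phi(h)\phi$ in $\Comm(G)$ for $h\in H$. So the three functions are $H$-invariant, and each takes finitely many values.

\begin{lemma}\label{lem: base}
$\kappa_\phi(v)\asymp1$.
\end{lemma}

\begin{proof}
Each $B_v$ is finite index rigid. For rigid $v$ this follows from \ref{L: Mostow}, by comparing covolumes. For flexible $v$ it is Lazarovich's theorem that non-elementary hyperbolic groups are finite index rigid \cite{Laz}. (For the Fuchsian groups of Theorem \ref{thm: manifolds}, the Euler characteristic suffices.) Hence all commensurations $B_v\dashrightarrow B_w$ have the same modulus. There are only finitely many isomorphism types of groups $B_v$.
\end{proof}

\begin{lemma}\label{lem: counting}
Let $A$ and $A'$ act on sets $\Omega$ and $\Omega'$ with finitely many orbits. Let $\psi:A_0\to A_0'$ be a commensuration, and let $x\mapsto x'$ be a $\psi$-equivariant bijection $\Omega\to\Omega'$. Let $\mu(x)$ be the modulus of the induced commensuration $A_x\dashrightarrow A'_{x'}$. Then
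$$\sum_{x\in A\backslash\Omega}\ \Av_{a\in A}\mu(ax)=|A'\backslash\Omega'|\cdot\rho(\psi).$$
\end{lemma}

\begin{proof}
For $y\in Ax$, exactly $[A_y:A_0\cap A_y]$ cosets $A_0a$ satisfy $A_0ax=A_0y$. So the left hand side equals
$$\frac1{[A:A_0]}\sum_{y\in A_0\backslash\Omega}[A'_{y'}:A_0'\cap A'_{y'}].$$
By the same count for $A'$, each $A'$-orbit in $\Omega'$ contributes $[A':A_0']$ to this sum.
\end{proof}

\begin{proposition}\label{prop: averages}
For all $\phi\in\Comm(G)$ and all edges $e$,
\begin{gather}
\rho(\phi)\ll\sum_{v\in G\backslash T^0}\ \Av_{g\in G}\delta_\phi(gv),\label{eq: fiber average}\\
\Av_{g\in G_{e_+}}b_\phi(ge)\ll1.\label{eq: cusp average}
\end{gather}
\end{proposition}

\begin{proof}
For \eqref{eq: fiber average}, apply Lemma \ref{lem: counting} to the action of $G$ on the set $T^0$ of vertices. Here $\mu(v)=\delta_\phi(v)\kappa_\phi(v)$, and $\kappa_\phi$ is bounded by Lemma \ref{lem: base}.

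For \eqref{eq: cusp average}, put $v=e_+$ and apply Lemma \ref{lem: counting} to the actions of $B_v$ and $B_{\phi v}$ on the edges ending at $v$ and at $\phi v$. Here $\mu=b_\phi$. The right hand side is at most $\kappa_\phi(v)$ times the number of $G$-orbits of edges.
\end{proof}

\section{Crossing an edge}\label{sec: edge}

Put $\ff_v=\fl(F_v)$. A commensuration $\phi$ induces linear isomorphisms $L_\phi:\ff_v\to\ff_{\phi v}$, compatibly with composition. For $g\in G$ we write $g$ instead of $L_g$. Choose, equivariantly, characteristic torsion-free nilpotent subgroups of finite index in the groups $F_v$. By \ref{N: lattice} they give lattices $\Lambda_v\subset\ff_v$ with $g\Lambda_v=\Lambda_{gv}$. Let $d_\phi(v)\in\bbQ_{>0}$ be the absolute value of the determinant of $L_\phi:\ff_v\to\ff_{\phi v}$ with respect to these lattices. This is again a cocycle which is trivial on $G$. By \ref{N: volume},
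\begin{equation}\label{eq: determinant}
d_\phi(v)\asymp\delta_\phi(v).
\end{equation}

Let $e$ be an edge, and put $\fp_e=\fl(P_e)$. The homomorphism $F_{e_-}\to P_e$ induces a map $\pi_e:\ff_{e_-}\to\fp_e$. Consider the flag
$$\fk_e^0=\ff_{e_-}\ \supseteq\ \fk_e^1=\pi_e^{-1}[\fp_e,\fp_e]\ \supseteq\ \fk_e^2=\ker\pi_e.$$
Its last term is $\fl(F_{e_-}\cap F_{e_+})$, and we regard it as a subspace of both $\ff_{e_-}$ and $\ff_{e_+}$. For $j=1,2$ put $\fq_e^j=\fk_e^{j-1}/\fk_e^j$, and put $Q_e=\dim\fp_e+\dim[\fp_e,\fp_e]$. The spaces $\fq_e^1$ and $\fq_e^2$ embed in $\fp_e/[\fp_e,\fp_e]$ and $[\fp_e,\fp_e]$, so
\begin{equation}\label{eq: weights}
\dim\fq_e^1+2\dim\fq_e^2\le Q_e.
\end{equation}
The map $L_\phi$ carries the flag of $e$ to the flag of $\phi e$, and $Q_{\phi e}=Q_e$.

\begin{lemma}\label{lem: similarity}
There are Euclidean norms on the spaces $\fq_e^j\otimes\bbR$ such that, for every $\phi\in\Comm(G)$, the map $L_\phi:\fq_e^j\to\fq_{\phi e}^j$ multiplies norms by $b_\phi(e)^{j/Q_e}$.
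\end{lemma}

\begin{proof}
It suffices to find such norms on the real forms of $\fp_e/[\fp_e,\fp_e]$ and $[\fp_e,\fp_e]$. Note that $\phi$ preserves the kind of a vertex, since it preserves $\hl(F_v)$.

If $e_+$ is flexible, then $\fp_e$ is a line. Take the norm for which $P_e$ has covolume one, and apply \ref{N: volume}.

For each isometry type of symmetric space, fix a model $Y$, a point $\xi$, and norms as in \ref{L: dilation}. If $e_+$ is rigid, then by \ref{L: cusp} the algebra $\fp_e\otimes\bbR$ is the horospherical algebra at the fixed point of $P_e$. Transport the norms by an isometry $Y\to Y_{e_+}$ which takes $\xi$ to this point. Since every $\lambda$ occurs in \ref{L: dilation}, we can choose the isometry so that $P_e$ has covolume one for the volume defined by the two norms. By \ref{L: Mostow} and \ref{L: dilation}, $\phi$ multiplies the norms by $\lambda$ and $\lambda^2$ for some $\lambda$. It therefore multiplies volume by $\lambda^{Q_e}$, and $\lambda^{Q_e}=b_\phi(e)$ by \ref{N: volume}.
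\end{proof}

Let $S$ be a finite non-empty set of primes. Let $\Comm_S(G)$ consist of those $\phi$ for which all the numbers $d_\phi(v)$ and $b_\phi(e)$ are $S$-units. By the cocycle identities it is a subgroup, and it contains all conjugations by elements of $G$. For a given $\phi$ these numbers take finitely many values, so
\begin{equation}\label{eq: union}
\Comm(G)=\bigcup_S\Comm_S(G).
\end{equation}

Fix $S$. On a rational vector space with a lattice $\Lambda$, put
$$\|x\|=\prod_{p\in S}\|x\|_p,$$
where $\|x\|_p$ is the largest $p$-adic absolute value of a coordinate of $x$ in a basis of $\Lambda$. Subspaces, quotients and exterior powers carry the induced lattices, and $\bbQ$ carries the lattice $\bbZ$. In particular $\|t\|=1/t$ for a positive $S$-unit $t$. For the rest of the paper, rational vector spaces and their Grassmannians have the $S$-adic topology, in which convergence means $p$-adic convergence for every $p\in S$.

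For a subspace $W\subseteq\ff_v$, let $\omega$ be a generator of its top exterior power, and define
$$D_\phi(v,W)=\frac{\|\omega\|}{\|L_\phi\omega\|}.$$
Then $D_\phi(v,0)=1$. For $\phi\in\Comm_S(G)$ we have $D_\phi(v,\ff_v)=d_\phi(v)$.

The \emph{type at $e$} of a subspace $W\subseteq\ff_{e_-}$ is the triple $(\dim W\cap\fk_e^j)_{j=0,1,2}$.

\begin{proposition}\label{prop: crossing}
Fix an edge $e$ and a subspace $W^*\subseteq\ff_{e_-}$. There is a neighborhood $\calU$ of $W^*$, in the set of subspaces of the same type at $e$, such that
$$D_\phi(ge_-,gW)\ll\bigl(1+b_\phi(ge)\bigr)\,D_\phi\bigl(ge_+,\,g(W\cap\fk_e^2)\bigr)$$
uniformly over $W\in\calU$, $g\in G$ and $\phi\in\Comm_S(G)$.
\end{proposition}

\begin{proof}
Replacing $\phi$ by $\phi g$, we may assume that $g=1$. Write $L=L_\phi$, $b=b_\phi(e)$ and $Q=Q_e$.

Given $W$, choose a basis adapted to the flag $W\supseteq W\cap\fk_e^1\supseteq W\cap\fk_e^2$. Let $\omega$ be the wedge product of the whole basis, and let $\omega'$ be the wedge product of the part which spans $W\cap\fk_e^2$. For $j=1,2$, let $k_j$ be the number of basis vectors in $\fk_e^{j-1}-\fk_e^j$, and let $u_j\in\bigwedge^{k_j}\fq_e^j$ be the wedge product of their images. The number
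$$\eta_e(W)=\frac{\|\omega\|}{\|u_1\|\,\|u_2\|\,\|\omega'\|}$$
does not depend on the adapted basis. It is at least 1. To see this, take an adapted $\bbZ$-basis of $W\cap\Lambda_{e_-}$. Then $\|\omega\|=\|\omega'\|=1$, and the $u_j$ are integral.

Since $L$ takes an adapted basis of $W$ to an adapted basis of $LW$, we have
\begin{equation}\label{eq: factorization}
D_\phi(e_-,W)=\frac{\eta_e(W)}{\eta_{\phi e}(LW)}\cdot\frac{\|u_1\|}{\|Lu_1\|}\cdot\frac{\|u_2\|}{\|Lu_2\|}\cdot D_\phi(e_-,W\cap\fk_e^2).
\end{equation}
On subspaces of a fixed type, the intersections $W\cap\fk_e^j$ are kernels of matrices of constant rank. By Cramer's rule, the adapted basis can be chosen to depend continuously on $W$ near $W^*$. We do so, and write $u_j^*$ for the value of $u_j$ at $W^*$. In particular, $\eta_e(W)\ll1$ near $W^*$.

\begin{claim}\label{claim: polynomial}
For $W$ in a neighborhood of $W^*$ which does not depend on $\phi$, we have $\|u_j\|/\|Lu_j\|\ll b^{jk_j/Q}$.
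\end{claim}

\begin{proof}
Write $k=k_j$. For each edge $f$ with $Q_f=Q$, the norm of Lemma \ref{lem: similarity} induces a Euclidean norm $|\cdot|$ on $\bigwedge^k\fq_f^j\otimes\bbR$. The function $\Pi_f(u)=|u|^{2Q}$ is a homogeneous polynomial of degree $2Q$ with real coefficients. This family of polynomials is $G$-invariant, and
$$\Pi_{\phi e}(Lu)=b^{2jk}\,\Pi_e(u).$$

Since $\Pi_e(u_j^*)\ne0$, there is a $\bbQ$-linear map $\ell:\bbR\to\bbQ$ with $\ell(\Pi_e(u_j^*))=1$. Applying $\ell$ to the coefficients of $\Pi_f$ in a rational basis gives a polynomial $\Pi_f'$ with rational coefficients, which agrees with $\ell\circ\Pi_f$ on rational vectors. The new family is also $G$-invariant. As $b$ is rational,
$$\Pi'_{\phi e}(Lu)=b^{2jk}\,\Pi'_e(u).$$

There are finitely many orbits of edges, so $\|\Pi_f'(u)\|\ll\|u\|^{2Q}$ for all $f$ and $u$. On the other hand, $\Pi'_e$ is continuous in the $S$-adic topology and does not vanish at $u_j^*$. So $\|u_j\|^{2Q}\ll\|\Pi_e'(u_j)\|$ for $W$ near $W^*$. Since $b$ is an $S$-unit, we get
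$$\|u_j\|^{2Q}\ll\|\Pi_e'(u_j)\|=b^{2jk}\,\|\Pi'_{\phi e}(Lu_j)\|\ll b^{2jk}\,\|Lu_j\|^{2Q}.\qedhere$$
\end{proof}

Put $\theta=(k_1+2k_2)/Q$. By \eqref{eq: weights} we have $0\le\theta\le1$, and so $b^\theta\le1+b$. Combining \eqref{eq: factorization}, the inequality $\eta_{\phi e}\ge1$ and Claim \ref{claim: polynomial} gives
$$D_\phi(e_-,W)\ll(1+b)\,D_\phi(e_-,W\cap\fk_e^2).$$
Finally, for each edge $f$ the lattices $\Lambda_{f_-}$ and $\Lambda_{f_+}$ induce commensurable lattices on $\fk_f^2$, and there are finitely many orbits of edges. Hence $D_\phi(e_-,W\cap\fk_e^2)\asymp D_\phi(e_+,W\cap\fk_e^2)$.
\end{proof}

\section{Stable walks}\label{sec: walks}

Consider a walk with edges $e_1,\dots,e_m$ and vertices $v_0,\dots,v_m$. For $\gamma=(g_1,\dots,g_m)\in G_{v_1}\times\dots\times G_{v_m}$, define subspaces $W_i(\gamma)\subseteq\ff_{v_i}$ by
\begin{equation}\label{eq: recursion}
W_0(\gamma)=\ff_{v_0},\qquad W_i(\gamma)=g_i\bigl(W_{i-1}(\gamma)\cap\fk^2_{e_i}\bigr).
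\end{equation}
When all the $g_i$ are trivial we write $W_i$. Thus
$$W_i=\fl(F_{v_0}\cap\dots\cap F_{v_i}).$$

The subspaces $W_i(\gamma)$ describe the walk obtained by turning by $g_i$ at $v_i$. Precisely, take $t_m\in G$ and put $t_{i-1}=t_ig_i$. Since $t_{i-1}v_i=t_iv_i$, the edges $t_{i-1}e_i$ form a walk with vertices $t_iv_i$. The subspaces of this \emph{turned walk} are $t_iW_i(\gamma)$.

\begin{definition}
The walk is \emph{stable} if $W_m=0$ and the following holds. For each $i$, let $\calU_i$ be any neighborhood of $W_{i-1}$ in the set of subspaces of the same type at $e_i$. Then there are finite index subgroups $J_i\le G_{v_i}$ such that $W_{i-1}(\gamma)\in\calU_i$ for all $i$ and all $\gamma\in J_1\times\dots\times J_m$.
\end{definition}

For such $\gamma$ we also have $W_m(\gamma)=0$, since its dimension is part of the type of $W_{m-1}(\gamma)$ at $e_m$.

\begin{proposition}\label{prop: stable}
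If $R$ is trivial, then a stable walk starts at every vertex.
\end{proposition}

\begin{proof}
Let $v_0$ be a vertex. A walk from $v_0$ which visits the set $\Sigma$ of Lemma \ref{lem: radical} has $W_m=0$. Fix the length $m\ge1$ of such a walk. Among all walks of length $m$ from $v_0$ with $W_m=0$, choose one which minimizes
\begin{equation}\label{eq: cost}
\sum_{i=1}^m\sum_{j=0}^2\dim\bigl(W_{i-1}\cap\fk_{e_i}^j\bigr).
\end{equation}
We show that it is stable.

For given $i,j$, consider the linear system
$$x_l=g_lx_{l-1}\qquad(1\le l<i)$$
in the unknown
$$(x_0,\dots,x_{i-1})\in\fk_{e_1}^2\oplus\dots\oplus\fk_{e_{i-1}}^2\oplus\fk_{e_i}^j,$$
where the $l$-th equation is read in $\ff_{v_l}$. Projection to the last coordinate maps its solution space isomorphically onto $W_{i-1}(\gamma)\cap\fk_{e_i}^j$. The coefficients of the system depend continuously on the linear maps $g_l\in\mathrm{GL}(\ff_{v_l})$. So, when these maps are close enough to the identity,
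\begin{equation}\label{eq: semicontinuity}
\dim\bigl(W_{i-1}(\gamma)\cap\fk_{e_i}^j\bigr)\le\dim\bigl(W_{i-1}\cap\fk_{e_i}^j\bigr)\quad\text{for all }i,j.
\end{equation}
In particular $W_m(\gamma)=0$.

Choose $t_m$ so that $t_0=1$. The turned walk then starts at $v_0$ and competes in the minimization of \eqref{eq: cost}. Hence equality holds throughout \eqref{eq: semicontinuity}. The systems therefore have constant rank near the identity, and their solution spaces vary continuously. It follows that $W_{i-1}(\gamma)\in\calU_i$ for all $i$, once the maps $g_l$ are sufficiently close to the identity.

To arrange this, let $J_l$ be the kernel of the action of $G_{v_l}$ on the finite group $\Lambda_{v_l}/q\Lambda_{v_l}$, where $q$ is a high power of $\prod_{p\in S}p$.
\end{proof}

\section{Proof of Theorem \ref{thm: formula}}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: formula}]
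Let $\phi:H\to H'$ be an isomorphism between finite index subgroups of $G$.

\medskip\noindent\textbf{Reduction to trivial radical.}
Intersecting the last identity of Proposition \ref{prop: canonical} over all vertices gives $\phi(H\cap R)=H'\cap R$. So $\phi$ induces commensurations of $R$ and of $G/R$, and $\rho(\phi)$ is the product of their moduli. The group $R$ acts trivially on $T$. The quotient $G/R$ is graph-like, with fibers $F_v/R$, the same groups $B_v$ and $P_e$, and trivial radical. It therefore suffices to show that if $R$ is trivial, then $\rho$ is trivial on $\Comm(G)$.

By \eqref{eq: union} we may fix $S$ and work in $\Comm_S(G)$. A homomorphism to $\bbQ_{>0}$ which is bounded above is trivial. So, by \eqref{eq: fiber average}, it suffices to prove for each vertex $v_0$ that
\begin{equation}\label{eq: goal}
\Av_{g\in G}\delta_\phi(gv_0)\ll1\qquad\text{for }\phi\in\Comm_S(G).
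\end{equation}

\medskip\noindent\textbf{A bound along each turned walk.}
By Proposition \ref{prop: stable}, choose a stable walk $e_1,\dots,e_m$ from $v_0$. Let $\calU_i$ be the neighborhood given by Proposition \ref{prop: crossing} for the edge $e_i$ and the subspace $W_{i-1}$. Let $J_i\le G_{v_i}$ be the subgroups given by stability. None of these choices depends on $\phi$.

Take $t_m\in G$ and $\gamma=(g_1,\dots,g_m)\in J_1\times\dots\times J_m$, and put $t_{i-1}=t_ig_i$. Apply Proposition \ref{prop: crossing} with $g=t_{i-1}$ and $W=W_{i-1}(\gamma)$. By \eqref{eq: recursion}, it gives
$$D_\phi\bigl(t_{i-1}v_{i-1},\,t_{i-1}W_{i-1}(\gamma)\bigr)\ll\bigl(1+b_\phi(t_ig_ie_i)\bigr)\,D_\phi\bigl(t_iv_i,\,t_iW_i(\gamma)\bigr).$$
Chain these inequalities for $i=1,\dots,m$. Using $W_0(\gamma)=\ff_{v_0}$, $W_m(\gamma)=0$ and \eqref{eq: determinant}, we obtain
\begin{equation}\label{eq: pointwise}
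\delta_\phi(t_0v_0)\ll\prod_{i=1}^m\bigl(1+b_\phi(t_ig_ie_i)\bigr),
\end{equation}
uniformly in $\phi$, $t_m$ and $\gamma$.

\medskip\noindent\textbf{Averaging over the turns.}
Let $H_0$ be a finite index normal subgroup of $G$ on which $\phi$ is defined. Both sides of \eqref{eq: pointwise} depend only on the images of $t_m,g_1,\dots,g_m$ in $G/H_0$. Choose these images independently and uniformly from the images of $G,J_1,\dots,J_m$. Then $t_0=t_mg_m\cdots g_1$ is uniformly distributed in $G/H_0$. So the mean of the left hand side of \eqref{eq: pointwise} is the left hand side of \eqref{eq: goal}.

For any fixed $t\in G$, equations \eqref{eq: translate}, \eqref{eq: restrict average} and \eqref{eq: cusp average} give
$$\Av_{g_i\in J_i}\bigl(1+b_\phi(tg_ie_i)\bigr)\le1+[G_{v_i}:J_i]\Av_{g\in G_{v_i}}b_{\phi t}(ge_i)\ll1.$$
The $i$-th factor in \eqref{eq: pointwise} depends only on $t_m,g_m,\dots,g_i$, and $t_i$ does not depend on $g_i$. We may therefore average over $g_1$, then over $g_2$, and so on, replacing one factor by a constant at each step. Thus the mean of the right hand side is bounded independently of $\phi$. This proves \eqref{eq: goal}, and with it the theorem.
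\end{proof}

\begin{remark}
Local symmetry of the bases enters essentially in Lemma \ref{lem: similarity}, which allows the stretch of a subgroup of a cusp group to be bounded by the stretch of the whole cusp group. The argument does not cover the manifolds of \cite{CS} that have a base of dimension at least three with variable negative curvature and no locally symmetric structure.
\end{remark}

\end{document}
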